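# Unequal Bit Protection: A Square-Root Law and Exact Gaussian Tradeoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study block codes in which $k$ nats of the message must be decoded with error probability $\delta$, while the whole message may fail with a larger probability $\epsilon$. The cost of this requirement is the loss in log code size relative to an ordinary code of length $n$ and error probability $\epsilon$. For every discrete memoryless channel with positive entries, positive capacity and a unique capacity-achieving input, we show that the cost is of order $\sqrt k$. This holds from $k\gg\log^2 n$ up to $k$ proportional to $n$. For the Gaussian channel with signal-to-noise ratio $P$, and $\log^2n\ll k\ll n$, we determine the cost to leading order: it is $\sqrt{2k/(1+P)}$ times an explicit function of $\delta/\epsilon$. We also show that the error exponent of one special bit on the Gaussian channel is $(1+P-e^{2R})/2$ at every rate $R$ below capacity. The converses rest on anti-concentration inequalities for the output of a memoryless channel driven by an arbitrary input.

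## I. Introduction

Unequal error protection has two basic forms. In the message-wise form, some messages are decoded more reliably than others. Shkel, Tan and Draper [1] found its cost in the fixed error regime: a class that is given a share $\lambda$ of the decoding space loses about $\log(1/\lambda)$ nats. In the bit-wise form, one part of every message, such as an address or a base layer, is decoded more reliably than the rest. This paper finds the cost of the second form.

**Definition 1 (UBP code).** An $(n,M_1,M_2,\delta,\epsilon)$ *unequal bit protection* code for a memoryless channel $W$ from $\mathcal A$ to $\mathcal B$ consists of

1. an encoder $\mathsf f:[M_1]\times[M_2]\to\mathcal A^n$,
2. a decoder $\mathsf g=(\mathsf g_1,\mathsf g_2):\mathcal B^n\to[M_1]\times[M_2]$,

such that, for a uniform message $J=(J_1,J_2)$ with input $X=\mathsf f(J)$ and output $Y$,
$$\mathbb P[\mathsf g_1(Y)\ne J_1]\le\delta,\qquad \mathbb P[\mathsf g(Y)\ne J]\le\epsilon .$$

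We call $J_1$ the special message, and the codewords that share a value of $J_1$ a cloud. In the language of [1], the clouds are message classes, and $\delta$ bounds the probability of decoding to the wrong class.

Section II reviews earlier work and summarizes the results. Section III gives finite block length bounds, and Section IV proves the anti-concentration inequalities. Section V states the asymptotic theorems, which are proved in the appendices. Section VI concludes.

### A. Additional Definitions and Notation

Logarithms are natural. We write $M=M_1M_2$ and $k=\log M_1$. The largest $M$ for which a UBP code exists is $M^*(n,M_1,\delta,\epsilon)$.

A discrete memoryless channel (DMC) is *positive* if $w:=\min_{x,y}W(y|x)>0$. We write $W_x=W(\cdot|x)$. The Gaussian channel is $Y=X+Z$ with $Z\sim\mathcal N(0,I_n)$, where every codeword satisfies $\|x\|^2\le nP$.

The standard normal density and distribution function are $\varphi$ and $\Phi$. We write $a_n\ll b_n$ for $a_n=o(b_n)$. A term $O_{\mathbb P}(b)$ is a random variable whose ratio to $b$ is bounded in probability, uniformly over block lengths and codes.

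### B. Information Theoretic Quantities

Let $C$ and $V$ be the capacity and dispersion of the channel. For $0<\delta<\epsilon<1$ define
$$z=\Phi^{-1}(1-\epsilon),\qquad \ell_n=nC-z\sqrt{nV},\qquad a=\Phi^{-1}(1-\delta/\epsilon),$$
$$\psi(a)=a\Phi(a)+\varphi(a)=\int_0^\infty\Phi(a-s)\,ds .$$
For the channels considered here, the best ordinary code with error probability $\epsilon$ has log size $\ell_n+O(\log n)$ [5], [6]. We therefore define the *cost* of the special message as
$$\Delta_n=\ell_n-\log M^*(n,M_1,\delta,\epsilon).$$

## II. Problem Overview

### A. Prior Work

Bit-wise protection goes back to Masnick and Wolf [2]. Borade, Nakiboğlu and Zheng [3] proved that a capacity-achieving code cannot give even one bit a positive error exponent. Variable-length codes with feedback are treated in [4]. The standard construction is superposition coding [7]. Its finite block length behavior was recently studied for unequal protection over fading channels [9] and for the Gaussian broadcast channel [10].

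At fixed error probabilities, the theory of ordinary codes gives $-O(\log n)\le\Delta_n\le O(\sqrt n)$. We know of no earlier converse showing that $\Delta_n$ must grow. The obstacle is the output distribution of a cloud. It is an arbitrary mixture of product measures, so no central limit theorem applies to its log-likelihood ratio.

What is needed is a lower bound on the fluctuations of that ratio. This is the subject of Talagrand's convolution conjecture [11]. Its Gaussian version was proved by Eldan and Lee [12] up to an iterated logarithm, and in full by Lehec [13]. Chen [14] proved it on the binary cube up to an iterated logarithm. We understand that the remaining factor has since been removed for the cube in recent preprints, and we claim no priority for that case.

The idea of perturbing a process in an adapted direction comes from [12]–[14]. Our Gaussian argument uses the Föllmer drift and the semiconvexity step of [12], [13], and the coupling of [15]. The step that gives the exact constant is to run the perturbation inside the channel noise, conditionally on the codeword.

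### B. Main Results

For a positive DMC with $C>0$ and a unique capacity-achieving input, Theorem 6 shows that
$$\Delta_n=\Theta(\sqrt k)\qquad\text{whenever }\log^2n\ll k\le nR,\quad R<C .$$
In particular, giving a constant fraction of the bits any fixed improvement in error probability strictly worsens the $\sqrt n$ term.

For the Gaussian channel, Theorem 7 gives the constant:
$$\Delta_n=\big(\psi(a)+o(1)\big)\sqrt{\frac{2k}{1+P}}\qquad\text{whenever }\log^2n\ll k\ll n .$$
Theorem 8 gives the error exponent of a single special bit on this channel at all rates below capacity. We do not determine the constant for DMCs, or for $k$ proportional to $n$.

### C. On Construction of Good UBP Codes

One construction sends $J_1$ in a header and lets the rest of the codeword depend on both messages. The decoder first tries to decode the whole message, and falls back on the header if that fails. This costs at most $(\psi(a)+o(1))\sqrt{kV/C}$, which has the right order.

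On the Gaussian channel $V/C>2/(1+P)$, and one can do better. An optimal code gives all codewords of a cloud the same small component in a direction that identifies the cloud.

## III. Finite Block Length Bounds

Both bounds are expressed through two margins,
$$A=\imath-\log M,\qquad B=S-\log M_1 ,\tag{1}$$
where $\imath$ is a log-likelihood ratio for the codeword and $S$ is one for its cloud. The proofs, in Appendix A, are standard threshold arguments in the manner of [7], [8].

### A. Achievability Bound

**Theorem 1.** Let $P_{UX}$ be a distribution with $X$ supported on admissible codewords, and let $Y$ be the channel output. Let $Q$ and $\{Q_u\}$ be distributions with $P_Y\le\kappa Q$ and $P_{Y|U=u}\le\kappa Q_u$. Put
$$\imath=\log\frac{W^n(Y|X)}{Q(Y)},\qquad S=\log\frac{Q_U(Y)}{Q(Y)} .$$
For every $\gamma>0$ there is a UBP code with
$$\epsilon\le\mathbb P[A<B^++\gamma]+r,\qquad \delta\le\mathbb P[A<2\gamma,\ B<\gamma]+r,$$
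where $r=9\kappa e^{-\gamma}+2M_1^{-1/2}$.

### B. Converse Bounds

Fix a UBP code. Let $T$ be a function of $J$ with at most $N$ values, and attach a distribution $Q_\mu$ to each value $\mu$. Let $P_{j,\mu}$ be the law of $Y$ given $J_1=j$ and $T=\mu$. In all converse arguments, (1) is used with
$$\imath=\log\frac{W^n(Y|X)}{Q_T(Y)},\qquad S=\log\frac{P_{J_1,T}(Y)}{Q_T(Y)} .\tag{2}$$
We write $A(y)$, $B(y)$, $\imath(y)$ and $S(y)$ for these quantities evaluated at another output $y$, with the same message.

**Theorem 2.** For every $\gamma>0$,
$$\epsilon\ge\mathbb P[A<B^+-\gamma]-2Ne^{-\gamma},\qquad \delta\ge\mathbb P[B<-\gamma]-Ne^{-\gamma}.$$

We also use the fact that further noise cannot raise $S$ by much.

**Lemma 3.** Let $Y$ have density $f$ with respect to $Q$. Let $Y'$ be obtained from $Y$ through a kernel $\mathsf K$ with $Q\mathsf K=Q$. Then $\mathbb P[f(Y')>e^\gamma f(Y)]\le e^{-\gamma}$.

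*Proof.* We have $\mathbb E[f(Y')/f(Y)]\le\int f\,d(Q\mathsf K)=1$. Apply Markov's inequality. ∎

## IV. Discrete Memoryless and Gaussian Channels

### A. Discrete Memoryless Channels

**Theorem 4 (Anti-concentration).** Let $W$ be a positive DMC, and let $Q$ be a distribution on $\mathcal B$ with all entries at least $w$. Let $P_Y$ be the output law of $W^n$ under an arbitrary input law, and let $S=\log(P_Y/Q^n)$. For every $\lambda>0$,
$$Q^n[S>\lambda]\le\frac{3e^{-\lambda}}{\sqrt{w^3\lambda}},\qquad P_Y[\lambda<S\le\lambda+1]\le\frac{9}{\sqrt{w^3\lambda}} .$$

For the binary symmetric channel and uniform $Q$, the first inequality is the statement of Talagrand's conjecture.

*Proof.* The second bound follows from the first. For $\lambda<2/w$, the first follows from Markov's inequality. So let $\theta=1/\lambda\le w/2$, and put $\mathcal E=\{S>\lambda\}$.

For an output sequence $y$, define
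$$q_i=P_{Y_i|Y^{i-1}=y^{i-1}},\qquad S_i=\sum_{j\le i}\log\frac{q_j(y_j)}{Q(y_j)} .$$
Let $\tau$ be the first $i$ with $S_i>\lambda$, or $n$ if there is none.

**The kernel.** Let $q$ be a distribution at total variation distance $d$ from $Q$. The kernel $\mathsf K_q$ replaces a symbol $b$, with probability $\theta(q(b)-Q(b))^+/Q(b)$, by a sample from $(Q-q)^+/d$. Otherwise it keeps $b$. Then
$$Q\mathsf K_q=Q-\theta(q-Q).$$
Define a kernel $\mathsf K$ from $y$ to $y'$ sequentially. At step $i$, compute $q_i$ and the event $\{i\le\tau\}$ from the *new* symbols $y'_1,\dots,y'_{i-1}$. If $i\le\tau$, pass $y_i$ through $\mathsf K_{q_i}$. Otherwise copy it.

**Effect on $Q^n$.** For $y'\in\mathcal E$, the inequalities $1-u\le e^{-u}$ and $u-1\ge\log u$ give
$$\frac{Q^n\mathsf K(y')}{Q^n(y')}=\prod_{i\le\tau}\Big(1-\theta\Big(\frac{q_i(y_i')}{Q(y_i')}-1\Big)\Big)\le e^{-\theta S_\tau}\le e^{-1}.\tag{3}$$

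**Effect on $P_Y$.** Applied to $W_x$, the kernel $\mathsf K_q$ moves mass at most $\theta d/w$, and every entry of $W_x\mathsf K_q$ is at least $w/2$. Bounding divergence by $\chi^2$-divergence and then using Pinsker's inequality,
$$D(W_x\|W_x\mathsf K_q)\le\frac{4\theta^2d^2}{w^3}\le\frac{2\theta^2}{w^3}D(q\|Q).$$
Let $Y'$ be obtained from $Y$ through $\mathsf K$. Given $X$ and its own past, $Y_i'$ has law $W_{X_i}\mathsf K_{q_i}$ if $i\le\tau$, and $W_{X_i}$ otherwise. The chain rule yields
$$D(P_Y\|P_Y\mathsf K)\le D(P_{XY}\|P_{XY'})\le\frac{2\theta^2}{w^3}\,\mathbb E_{P_Y}\sum_{i\le\tau}D(q_i\|Q)=\frac{2\theta^2}{w^3}\,\mathbb E_{P_Y}S_\tau\le\frac4{w^3\lambda}.\tag{4}$$
The last step uses $S_\tau\le\lambda+\log(1/w)\le2\lambda$.

**Comparison.** Since $P_Y\le(P_Y-e^\lambda Q^n)^++e^\lambda Q^n$, we have
$$P_Y\mathsf K(\mathcal E)\le P_Y(\mathcal E)-e^\lambda Q^n(\mathcal E)+e^\lambda Q^n\mathsf K(\mathcal E).$$
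By (3), (4) and Pinsker's inequality,
$$(1-e^{-1})\,e^\lambda Q^n(\mathcal E)\le P_Y(\mathcal E)-P_Y\mathsf K(\mathcal E)\le\sqrt{2/(w^3\lambda)} .\qquad∎$$

### B. Gaussian Channel

On the Gaussian channel we can raise $S$ by a prescribed amount through a change of measure that is exactly a Gaussian shift.

**Proposition 5.** Fix a UBP code for the Gaussian channel, $p>0$ and $\lambda\ge1$. In (2), take $T$ constant and $Q=\mathcal N(0,(1+p)I_n)$. Put $\Lambda=2(1+p)\lambda$. On an extension of the probability space there are a random vector $H$, a standard normal variable $G$ and an event $\mathcal R$ such that, with
$$Y^s=Y+sH/\sqrt\Lambda,\qquad L_s=e^{-sG-s^2/2},$$
the following hold.

(a) For every real $s$, the law of $(J,Y^s)$ under $L_s\,d\mathbb P$ is the law of $(J,Y)$ under $\mathbb P$.

(b) On $\mathcal R$, $S\ge\lambda-O_{\mathbb P}(\sqrt\lambda)$. Off $\mathcal R$, $S\le\lambda+O_{\mathbb P}(\sqrt\lambda)$.

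(c) For fixed $s$, $\imath(Y^s)=\imath(Y)+O_{\mathbb P}(\sqrt\lambda)$, and on $\mathcal R$,
$$S(Y^s)\ge S(Y)+s\sqrt{\frac{2\lambda}{1+p}}-O_{\mathbb P}(1).$$

(d) Off $\mathcal R$, $Y-H$ coincides with a random vector that is independent of $J_1$.

*Proof.* Let $Y_t=tX+Z_t$ for $0\le t\le1$, where $Z_t$ is a standard Brownian motion and $Y_1=Y$. Let $\mathcal F_t$ be generated by $J_1$ and $(Y_u)_{u\le t}$. Let $\mathcal G_t$ be generated by $\mathcal F_t$ and $J$. Put
$$g_t=\mathbb E[X|\mathcal F_t],\qquad m_t=(1+tp)g_t-pY_t,\qquad d_t=\frac{m_t}{1+tp}.$$
The process $Z_t$ is a $\mathcal G_t$-Brownian motion. The innovation $\tilde Z_t=Y_t-\int_0^tg_u\,du$ is an $\mathcal F_t$-Brownian motion [16].

**Stopping.** With the sum running over the cloud of $J_1$, define
$$S_t=\log\Big(\frac1{M_2}\sum_x e^{\langle x,Y_t\rangle-t\|x\|^2/2}\Big)-\frac{p\|Y_t\|^2}{2(1+tp)}+\frac n2\log(1+tp).\tag{5}$$
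Then $S_1=S$, and Itô's formula gives
$$S_t=\int_0^t\langle d_u,d\tilde Z_u\rangle+\frac12\int_0^t\|d_u\|^2du .$$
Let $\mathcal R$ be the event that $\int_0^t\|d_u\|^2du$ reaches $2\lambda$ by time 1. Let $\tau$ be the first time it does so, with $\tau=1$ off $\mathcal R$.

The stochastic integral stopped at $\tau$ has variance at most $2\lambda$. Also, $e^{-S_t}$ is a positive local martingale, so $\mathbb E\,e^{S_\tau-S_1}\le1$. These two facts prove (b).

**The perturbation.** Let $\nu(dt)=(1+p)(1+tp)^{-2}dt$. This is a probability measure on $[0,1]$, and its distribution function satisfies
$$F(t)=\frac{(1+p)t}{1+tp}\ge t .$$
Hence $h_t=m_{F^{-1}(t)}\mathbf 1\{F^{-1}(t)\le\tau\}$ is adapted. Set
$$H_t=\int_0^{t\wedge\tau}m_u\,\nu(du),\qquad H=H_1=\int_0^1h_t\,dt,$$
$$I=\int_0^1\|h_t\|^2dt=\int_0^\tau\|m_t\|^2\nu(dt)=(1+p)\int_0^\tau\|d_t\|^2dt .$$
Then $\|H_t\|^2\le I\le\Lambda$, and $I=\Lambda$ on $\mathcal R$. With an independent standard normal $G_0$, let
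$$G=\Lambda^{-1/2}\Big(\int_0^1\langle h_t,dZ_t\rangle+\sqrt{\Lambda-I}\,G_0\Big).$$
The variable $\mathbb E[L_s|\mathcal G_1]$ is the Girsanov density under which $Z_t+s\Lambda^{-1/2}\int_0^th_u\,du$ is a $\mathcal G_t$-Brownian motion. Novikov's condition holds because $I\le\Lambda$. This proves (a). It also gives $\mathbb EL_s=1$ for all $s$, so $G$ is standard normal.

**The gain.** Put $\Xi=(1+p)X-pY$. Then $m_1=\mathbb E[\Xi|\mathcal F_1]$ and
$$\Xi-m_t=(1+tp)(X-g_t)-p(Z_1-Z_t).$$
Use $(X-g_t)\,dt=d\tilde Z_t-dZ_t$ on the first term, and integrate the second by parts. This gives
$$\langle\Xi,H\rangle-I=\int_0^\tau\langle\Xi-m_t,m_t\rangle\,\nu(dt)=(1+p)\int_0^\tau\langle d_t,d\tilde Z_t-dZ_t\rangle-p\int_0^1\langle H_t,dZ_t\rangle .$$
By the Itô isometry, applied in the appropriate filtration, each of the three stochastic integrals has $L^2$ norm $O(\sqrt\lambda)$. Conditioning on $\mathcal F_1$ gives the same bound for $\langle m_1,H\rangle-I$.

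The gradients of $\imath$ and $S$ at $Y$ are $\Xi/(1+p)$ and $m_1/(1+p)$. The Hessian of $\imath$ is $-\frac p{1+p}I_n$. By (5), the Hessian of $S$ is at least this matrix. Since $\|Y^s-Y\|\le|s|$, Taylor's formula proves (c).

Finally, $d\big(Y_t/(1+tp)\big)=(d\tilde Z_t+d_t\,dt)/(1+tp)$. Off $\mathcal R$ we therefore have
$$Y-H=(1+p)\int_0^1\frac{d\tilde Z_t}{1+tp}.$$
The right side is independent of $\mathcal F_0$, which proves (d). ∎

## V. Asymptotic Theorems

In the first two theorems $0<\delta<\epsilon<1$ are fixed, and $k=\log M_1$ depends on $n$.

**Theorem 6 (Fixed Error Asymptotics, DMC).** Let $W$ be a positive DMC with $C>0$ and a unique capacity-achieving input distribution. If $\log^2n\ll k\le nR$ for some $R<C$, then
$$0<\liminf_{n\to\infty}\frac{\Delta_n}{\sqrt k}\le\limsup_{n\to\infty}\frac{\Delta_n}{\sqrt k}<\infty .$$

**Theorem 7 (Fixed Error Asymptotics, Gaussian Channel).** If $\log^2n\ll k\ll n$, then
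$$\log M^*(n,M_1,\delta,\epsilon)=nC-z\sqrt{nV}-\psi(a)\sqrt{\frac{2k}{1+P}}+o(\sqrt k).$$

The two converses follow the same plan. Since $\delta<\epsilon$, Theorem 2 forces $B$ to be essentially nonnegative on part of the event $\{A<0\}$. Section IV shows that $B$ must then be of order $\sqrt k$ on part of that event. Lemma 3 transfers this conclusion to outputs with $A$ slightly above zero, where it causes additional errors. See Appendices C and D.

**Remark 1.** On the Gaussian channel, protecting $\lfloor\theta n\rfloor$ bits with $0<\theta\log2<C$ costs $\Theta(\sqrt n)$. Such a code also protects any smaller number of bits, so a cost of $o(\sqrt n)$ would contradict Theorem 7. An ordinary code with error probability $\delta$ gives the upper bound.

For the last result, let $E_{\rm b}(R)$ be the supremum of $\liminf\frac1n\log\frac1{\delta_n}$ over sequences of $(n,2,M_2,\delta_n,\epsilon_n)$ codes with $M_2\ge e^{nR}$ and $\epsilon_n\to0$.

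**Theorem 8 (Error Exponent of a Special Bit).** For the Gaussian channel and $0<R<C$,
$$E_{\rm b}(R)=\tfrac12\big(1+P-e^{2R}\big).$$

See Appendix E for the proof.

## VI. Concluding Remarks

### A. Operational Meaning of $\psi$

The margin $B$ is the surplus of received information about the cloud over the $k$ nats needed to identify it. A positive surplus saves the special message when full decoding fails. It is of no use in telling apart the codewords within the cloud.

In the optimal Gaussian code, $B$ is asymptotically normal with standard deviation $\sigma=\sqrt{2k/(1+P)}$. To save a fraction $1-\delta/\epsilon$ of the failures, its mean must be $a\sigma$. The expected unused information is then $\mathbb EB^+=\sigma\psi(a)$. Theorem 7 shows that no arrangement of codewords wastes less.

### B. Major Contributions and Future Work

Bit-wise protection has a cost that grows as the square root of the number of protected bits. On the Gaussian channel, both the leading constant and the exponent of a single special bit are now known exactly.

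The constant for DMCs remains open, as does the constant for $k$ proportional to $n$. Theorem 4 needs positive transition probabilities, so erasure channels are not covered. The range $k=O(\log^2n)$ would require third-order versions of the estimates used here.

## Appendix A. Proofs for Finite Block Length Bounds

*Proof of Theorem 1.* Draw $U_1,\dots,U_{M_1}$ independently from $P_U$. For each $j$, draw $M_2$ codewords independently from $P_{X|U=U_j}$.

**Decoding.** The decoder computes the margins of every message pair, and outputs the first pair with $A\ge B^++\gamma$. If there is none, it outputs $(j,1)$ for the first cloud $j$ with $B\ge\gamma$. If there is no such cloud, it outputs $(1,1)$.

**Error analysis.** Consider three events:

- a codeword in a wrong cloud has $A\ge\gamma$;
- a wrong codeword in the right cloud has $A-B\ge\gamma$;
- a wrong cloud has $B\ge\gamma$.

By independence, the domination hypotheses and Markov's inequality, each has ensemble probability at most $\kappa e^{-\gamma}$. Suppose none occurs. Then the pair is decoded correctly unless the true margins satisfy $A<B^++\gamma$. The special message is decoded correctly unless, in addition, $B<\gamma$, and in that case $A<2\gamma$.

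Given the codebook, the probability of $\{A<B^++\gamma\}$ is an average of $M_1$ i.i.d. variables in $[0,1]$. So is the probability of $\{A<2\gamma,B<\gamma\}$. By Chebyshev's inequality, each exceeds its mean by more than $2M_1^{-1/2}$ with probability at most $1/16$. The conditional probability of the union of the three listed events exceeds $9\kappa e^{-\gamma}$ with probability at most $1/3$. Hence some codebook meets all three bounds. ∎

*Proof of Theorem 2.* Since $\mathbb P[J_1=j,T=\mu]\le1/M_1$,
$$\mathbb P[\mathsf g_1=J_1,\ B<-\gamma]\le e^{-\gamma}\sum_{\mu,j}Q_\mu[\mathsf g_1=j]\le Ne^{-\gamma}.$$
In the same way,
$$\mathbb P[\mathsf g=J,\ A<-\gamma]\le e^{-\gamma}\sum_{\mu,j,l}Q_\mu[\mathsf g=(j,l)]\le Ne^{-\gamma},$$
$$\mathbb P[\mathsf g=J,\ A-B<-\gamma]\le\frac{e^{-\gamma}}{M_1}\sum_{\mu,j,l}P_{j,\mu}[\mathsf g=(j,l)]\le Ne^{-\gamma}.\qquad∎$$

## Appendix B. Utility Theorems

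We use the Berry–Esseen theorem in the following form. If $n$ independent summands have bounded third absolute moments and total variance at least a constant times $n$, then their standardized sum has a distribution function within $O(n^{-1/2})$ of $\Phi$.

On the Gaussian channel, let $\|x\|^2=nP$ and $Q=\mathcal N(0,(1+P)I_n)$. By rotation invariance, $\imath$ is then distributed as a sum of $n$ i.i.d. variables with mean $C$, variance $V$ and finite third moment [6].

**Lemma 9.** In this setting, let $n\ge3$, $\varrho=\|Y\|$, and let $\Theta$ be the angle between $x$ and $Y$. Then
$$\imath=nC-\frac{nP}2+\frac{n(1+P)}2\cos^2\Theta-\frac P{2(1+P)}\Big(\varrho-(1+P)\sqrt{n/P}\,\cos\Theta\Big)^2.\tag{6}$$
Let $Q_\varrho$ be the law of the norm under $Q$. The density of $(\varrho,\Theta)$ with respect to the product of $Q_\varrho$ and Lebesgue measure is at most $e(1+P)\sqrt n$. In particular, a uniform input on the sphere has output law at most $\pi e(1+P)\sqrt n\,Q$.

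*Proof.* Completing the square in $\varrho$ gives (6). The density equals $e^\imath c_n\sin^{n-2}\Theta$, with normalizing constant $c_n\le\sqrt n$. Put $u=(1+P)\sin^2\Theta$. By (6),
$$e^\imath\sin^{n-2}\Theta\le(1+P)\,u^{n/2-1}e^{n(1-u)/2}.$$
The right side is largest at $u=1-2/n$, where it is at most $e(1+P)$. The last claim follows by integrating over $\Theta$, since both output laws are rotation invariant. ∎

**Lemma 10.** In Theorem 1, suppose that $\log^2n\ll k\ll n$, $\sigma=\Theta(\sqrt k)$, $n_1=o(n)$ and $\kappa=O(n)$. Suppose also that

- $\imath=\imath_1+\imath_2$, where $\imath_2$ is independent of $(\imath_1,B)$;
- $\imath_1$ and $\imath_2$ are distributed as sums of $n_1$ and $n-n_1$ independent copies of a fixed variable with mean $C$, variance $V$ and finite third moment;
- $B/\sigma$ has bounded second moment and converges in law to $\mathcal N(a',1)$, where $a'>a$.

Then $\limsup\Delta_n/\sigma\le\psi(a')$.

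*Proof.* Fix $\beta>\psi(a')$. Take $\gamma=2\log n$, so that $r=O(1/n)$, and choose $M_2$ with $\log M=\ell_n-\beta\sigma+o(1)$. By Berry–Esseen,
$$\mathbb P[A<\gamma]=\epsilon-(\beta+o(1))\frac{\varphi(z)\sigma}{\sqrt{nV}} .$$
Next condition on $(\imath_1,B)$ and apply Berry–Esseen to $\imath_2$. The mean value theorem gives a variable $\zeta$, tending to $-z$ in probability, such that
$$\mathbb P[\gamma\le A<B^++\gamma]=\frac{\mathbb E[B^+\varphi(\zeta)]}{\sqrt{(n-n_1)V}}+O(n^{-1/2})=(\psi(a')+o(1))\frac{\varphi(z)\sigma}{\sqrt{nV}} .$$
So the first bound in Theorem 1 is eventually below $\epsilon$. Since $n_1=o(n)$, the variables $A/\sqrt n$ and $B/\sigma$ are asymptotically independent. The second bound therefore tends to $\epsilon\,\Phi(-a')<\delta$. ∎

## Appendix C. Proof of Theorem 6 – Fixed Error Asymptotics, DMC

Let $P^*$ be the capacity-achieving input. We have $V>0$. Otherwise positivity would force $W_x=P^*W$ on the support of $P^*$, and then $C=0$.

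*Achievability.* By passing to subsequences, it suffices to treat $k=o(n)$ and $k=\Theta(n)$.

If $k=\Theta(n)$, take an ordinary code with error probability $\delta$, and discard its worst codewords until $M_1$ divides its size. The cost is $O(\sqrt n)=O(\sqrt k)$.

If $k=o(n)$, put $\sigma=\sqrt{kV/C}$ and $n_1=\lceil(k+a'\sigma)/C\rceil$ with $a'>a$. Let $X$ be i.i.d. with law $P^*$, and let $U$ be its first $n_1$ symbols. Take $Q=P_Y$ and $Q_u=P_{Y|U=u}$. Lemma 10 applies.

*Converse.* Suppose that $\Delta_n^+=o(\sqrt k)$ along a subsequence, and take optimal codes. In (2), let $T$ be the composition of $X$ and let $Q_\mu=(\mu W)^n$. Put $\gamma=(|\mathcal A|+3)\log(n+1)$. Below, $c,c_0,c_1,\dots$ are positive constants independent of $n$.

**Step 1: consequences of Theorem 2.** Given a codeword of composition $\mu$, the variable $\imath$ is a sum of bounded independent terms. Write its mean as $nI(\mu)$ and its variance as $nV(\mu)$. We have
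$$C-I(\mu)=\sum_x\mu(x)\big(C-D(W_x\|P^*W)\big)+D(\mu W\|P^*W).$$
The first term is linear and nonnegative, and the second is at least $\frac12\|(\mu-P^*)W\|_1^2$. By uniqueness of $P^*$, they do not both vanish in any feasible direction from $P^*$. Hence $C-I(\mu)\ge c\|\mu-P^*\|^2$.

Near $P^*$ the function $\sqrt{V(\mu)}$ is positive and Lipschitz, so $nI(\mu)-z\sqrt{nV(\mu)}\le\ell_n+O(1)$ there. Apply Berry–Esseen near $P^*$ and Chebyshev's inequality elsewhere. Uniformly over codewords,
$$\mathbb P[A<-\gamma\,|\,X=x]\ge\epsilon-o\big(\sqrt{k/n}\big).$$
Theorem 2 now gives
$$\mathbb P[-\gamma\le A<B^+-\gamma]=o\big(\sqrt{k/n}\big).\tag{7}$$
It also shows that $\mathbb P[A<-\gamma\,|\,X]\to\epsilon$ in probability. The conditional variance of $A$ is $O(n)$. It follows that $I(T)\ge C/2$ with probability tending to one, and that for some $c_1$ and all large $n$,
$$\mathbb P[A<-c_1\sqrt n]\le(\epsilon-\delta)/4 .$$

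**Step 2: anti-concentration.** Let $b=c_0\sqrt k$. Apply Theorem 4 conditionally on $(J_1,T)$, and sum over unit intervals. For small enough $c_0$ this gives $\mathbb P[-\gamma\le B\le3b]\le(\epsilon-\delta)/4$. Since $\mathbb P[B<-\gamma]\le\delta+o(1)$, the event
$$\mathcal E=\{-c_1\sqrt n\le A<-\gamma,\ B>3b\}$$
has probability at least $(\epsilon-\delta)/3$ for large $n$.

**Step 3: transfer to $A\approx0$.** Start a Markov chain at $Y^{(0)}=Y$. At each step, replace a uniformly chosen coordinate by a fresh sample from $TW$. Each step preserves $Q_T$ and changes $A$ by at most $c_2=2\log(1/w)$.

Let $N_*$ be an independent Poisson variable with mean $\rho\sqrt n$, where $\rho=4(c_1+c_0\sqrt C)/C$. Then $Y^{(N_*)}$ is obtained by resampling each coordinate independently with probability $1-e^{-\rho/\sqrt n}$. We record four facts.

(i) The divergence of the law of $(J,Y)$ from that of $(J,Y^{(N_*)})$ is at most $2\rho^2/w$. By data processing, $Y^{(N_*)}$ lies in $\mathcal E$ with probability at least some $c_3$.

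(ii) Given $X$, the difference $A(Y)-A(Y^{(N_*)})$ has mean at least $(1-o(1))\rho\sqrt n\,I(T)$ and variance $O(\sqrt n)$. With probability tending to one, it is at least $\rho\sqrt n\,C/4\ge c_1\sqrt n+b$.

(iii) Let $D_i(y)$ be the density of $Y^{(i)}$ with respect to the law of $Y$, given $J$. Put $r_l=(TW)(y_l)/W(y_l|X_l)$. Then $D_i(y)$ is the expected product of the $r_l$ over the set of resampled coordinates. This set has size at most $i$ and is uniform given its size. Maclaurin's inequality gives
$$D_i(y)\le\exp\big(i\,\Gamma(y)^+/\sqrt n\big),\qquad\Gamma(y)=n^{-1/2}\sum_l(r_l-1).$$
The variable $\Gamma(Y)$ has mean zero and bounded variance, and each step changes $\Gamma$ by at most $1/(w\sqrt n)$. So for some $c_4$, with probability at least $1-c_3/4$, we have $N_*\le2\rho\sqrt n$ and $D_i(Y^{(i)})\le c_4$ for all $i\le N_*$.

(iv) For $i<i'$, a change of measure and Lemma 3, applied given $(J_1,T)$, yield
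$$\mathbb P\big[D_i(Y^{(i)})\le c_4,\ B(Y^{(i')})>B(Y^{(i)})+\gamma\big]\le c_4e^{-\gamma}.$$
The sum of these bounds over $i<i'\le2\rho\sqrt n$ tends to zero.

With probability at least $c_3/2$, the chain therefore ends in $\mathcal E$, starts with $A\ge b$, satisfies the bounds in (iii), and has $B>2b$ at every time up to $N_*$. On this event it visits
$$\mathcal S=\{0\le A\le b,\ B>2b\}$$
at least $\lfloor b/c_2\rfloor$ times. Counting visits,
$$\frac{c_3}2\Big\lfloor\frac b{c_2}\Big\rfloor\le\sum_{i\le2\rho\sqrt n}\mathbb P\big[Y^{(i)}\in\mathcal S,\ D_i(Y^{(i)})\le c_4\big]\le(2\rho\sqrt n+1)\,c_4\,\mathbb P[Y\in\mathcal S].$$
Thus $\mathbb P[Y\in\mathcal S]\ge c\sqrt{k/n}$. For large $n$ the event in (7) contains $\mathcal S$, a contradiction. ∎

## Appendix D. Proof of Theorem 7 – Fixed Error Asymptotics, Gaussian Channel

Put $\sigma=\sqrt{2k/(1+P)}$ and $Q=\mathcal N(0,(1+P)I_n)$.

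*Achievability.* Split the coordinates into blocks of lengths $n_1=\lceil\sqrt{nk}\,\rceil$ and $n-n_1$. Let $U$ be uniform on the sphere of squared radius $b$ in the first block, where $b=\Theta(k)$ is chosen below.

The first block of $X$ is $U$ plus a uniform vector orthogonal to $U$ with squared norm $n_1P-b$. The second block is independent and uniform on the sphere of squared radius $(n-n_1)P$.

Let $P'=(n_1P-b)/(n_1-1)$. Let $Q_u$ be the product law that is $\mathcal N(\sqrt b,1)$ along $u$, has $\mathcal N(0,1+P')$ coordinates on the rest of the first block, and agrees with $Q$ on the second block. Lemma 9, applied to each block, gives $\kappa=O(n)$.

Let $Z_0$ be the noise along $U$, and let $Y_\perp$ be the rest of the first output block. Then
$$S=\frac{(\sqrt b+Z_0)^2}{2(1+P)}-\frac{Z_0^2}2+\frac12\log(1+P)+\frac{n_1-1}2\log\frac{1+P}{1+P'}-\frac{(P-P')\|Y_\perp\|^2}{2(1+P)(1+P')} .$$
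Here $P-P'=O(k/n_1)$, and $\|Y_\perp\|^2$ has mean $(n_1-1)(1+P')$ and variance $O(n_1)$. Since $k^2/n_1=o(k)$,
$$\mathbb ES=\frac b{2(1+P)}+o(k),\qquad\operatorname{Var}\Big(S-\frac{\sqrt b}{1+P}Z_0\Big)=o(k).$$
Fix $a'>a$. By continuity we can choose $b$ with $\mathbb ES=k+a'\sigma$, and then $\sqrt b/(1+P)=(1+o(1))\sigma$. Lemma 10 applies. Let $a'\downarrow a$.

*Converse.* Appending one coordinate makes the power constraint an equality and changes $\ell_n$ by $O(1)$. So assume that $\|x\|^2=nP$ for all codewords. Take $T$ constant and $\gamma=2\log n$, and put $\Delta=\ell_n-\log M$.

Theorem 2 and Berry–Esseen give $\Delta\ge-O(\log n)$. It therefore suffices to consider subsequences with $\Delta=O(\sigma)$. Along these, $A/\sqrt{nV}$ converges in law to $\mathcal N(z,1)$, and $\mathbb P[A<0]\to\epsilon$.

**Step 1: anti-concentration.** We show that for every $s_0>0$,
$$\liminf_{n\to\infty}\mathbb P[B>s_0\sigma\,|\,A<0]\ge\Phi(a-s_0).\tag{8}$$
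Use Proposition 5 with $p=P$ and $\lambda=k-k^{2/3}$. For fixed $s$, the variable $L_s$ has bounded second moment. So events of vanishing probability also have vanishing probability under $L_s\,d\mathbb P$.

By (c), $A(Y^s)-A(Y)$ is $o(\sqrt n)$ in probability. Hence (a) gives, for every real $s$,
$$\mathbb E[L_s;\,A<0]=\mathbb E[L_s;\,A(Y^s)<0]+o(1)=\mathbb P[A<0]+o(1).$$
The moment generating function of $G$ given $A<0$ thus converges to that of $\mathcal N(0,1)$. So the conditional law of $G$ converges to $\mathcal N(0,1)$.

Let $\mathcal E=\{A<0,\ B\ge-\gamma\}$. By Theorem 2,
$$\mathbb P[\mathcal E]\ge\epsilon-\delta-o(1)=\epsilon\,\Phi(a)-o(1).$$
By (b), $\mathbb P[\mathcal E\setminus\mathcal R]\to0$. Fix $s>s_0$. By (c), outside an event of vanishing probability, $\mathcal E$ implies $A(Y^s)<0$ and $B(Y^s)>s_0\sigma$. Therefore (a) gives
$$\mathbb P[A<0,\ B>s_0\sigma]\ge\mathbb E[L_s;\mathcal E]-o(1).$$
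Put $c=e^{sa-s^2/2}$. Pointwise,
$$L_s\mathbf 1_{\mathcal E}\ge c\,\mathbf 1_{\mathcal E}-(c-L_s)^+\mathbf 1\{A<0\}.$$
The function $(c-L_s)^+$ is bounded and continuous in $G$, and its standard normal mean is $c\,\Phi(a)-\Phi(a-s)$. Hence $\mathbb E[L_s;\mathcal E]\ge\epsilon\,\Phi(a-s)-o(1)$. Letting $s\downarrow s_0$ proves (8).

**Step 2: transfer to $A\approx0$.** Fix $0\le s_1<s_2$, and let $\mathcal W=\{s_1\sigma\le A<s_2\sigma\}$. By Berry–Esseen,
$$\mathbb P[\mathcal W]=(s_2-s_1+o(1))\frac{\varphi(z)\sigma}{\sqrt{nV}} .\tag{9}$$
We show that
$$\mathbb P[B>s_0\sigma-\gamma\,|\,\mathcal W]\ge\mathbb P[B>s_0\sigma\,|\,A<0]-o(1).\tag{10}$$

By Gaussian concentration, there is a set $\mathcal T$ of values of $(\varrho,\Theta)$, of probability $1-O(n^{-2})$, on which
$$\varrho=\sqrt{n(1+P)}+O(\sqrt{\log n}),\qquad\cos\Theta=\sqrt{\frac P{1+P}}+O\Big(\sqrt{\frac{\log n}n}\Big).$$
On $\mathcal T$ the last term of (6) is $O(\log n)$. Put
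$$\mathcal T_1=\mathcal T\cap\mathcal W,\qquad\mathcal T_2=\mathcal T\cap\{A<-\log^2n\}.$$
For large $n$, every angle in $\mathcal T_2$ exceeds every angle in $\mathcal T_1$, and all these angles are below $\pi/2$.

Define
$$Y'=\varrho'\Big(\frac Y\varrho\cos\alpha+\xi\sin\alpha\Big),$$
where, independently, $\varrho'\sim Q_\varrho$, $\alpha$ is uniform on $[0,\pi]$, and $\xi$ is a uniform unit vector orthogonal to $Y$. This kernel preserves $Q$. By Lemma 3,
$$\mathbb P[B(Y')>B(Y)+\gamma]\le n^{-2}.\tag{11}$$

Let $\Theta'$ be the angle between $X$ and $Y'$. As a function of $\alpha$ it is 1-Lipschitz and runs from $\Theta$ to $\pi-\Theta$. Its conditional law given $(\varrho,\Theta,\varrho')$ therefore dominates $1/\pi$ times Lebesgue measure on $[\Theta,\pi-\Theta]$.

The vector $(\varrho,\Theta,\varrho',\Theta')$ is independent of $J$. Given this vector and $J$, each of $Y$ and $Y'$ is uniform among the vectors with its norm and angle. This follows from invariance under rotations that fix $X$.

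Now reweight the joint law by a function of $(\varrho,\Theta,\varrho',\Theta')$. Choose the function so that $(\varrho,\Theta)$ and $(\varrho',\Theta')$ become independent, with the laws of $(\varrho,\Theta)$ given $\mathcal T_1$ and given $\mathcal T_2$, respectively. By (9), Lemma 9 and the domination above, the weight is $O(\sqrt n)\cdot O(\sqrt n)=O(n)$. So the event in (11) still has vanishing probability.

After reweighting, $(J,Y)$ and $(J,Y')$ have the original law of $(J,Y)$ conditioned on $\mathcal T_1$ and on $\mathcal T_2$. These are within $o(1)$ in total variation of the laws conditioned on $\mathcal W$ and on $\{A<0\}$. This proves (10).

**Step 3: summation.** Fix $\eta>0$ and an integer $L$. For large $n$, the events
$$\{i\eta\sigma\le A<(i+1)\eta\sigma,\ \ B>(i+2)\eta\sigma-\gamma\},\qquad0\le i<L,$$
together with $\{A<-\gamma\}$, are disjoint subsets of $\{A<B^+-\gamma\}$. Theorem 2, Berry–Esseen and (8)–(10) give
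$$\epsilon+2n^{-2}\ge\epsilon+\frac{\varphi(z)\sigma}{\sqrt{nV}}\Big(-\frac\Delta\sigma+\sum_{i<L}\eta\,\Phi\big(a-(i+2)\eta\big)-o(1)\Big).$$
Let $n\to\infty$, then $L\to\infty$, then $\eta\to0$. We obtain $\liminf\Delta/\sigma\ge\psi(a)$. ∎

## Appendix E. Proof of Theorem 8 – Error Exponent of a Special Bit

Put $p=e^{2R}-1\in(0,P)$.

*Achievability.* Fix $p'\in(p,P)$. Send $\pm\sqrt{n(P-p')}$ in the first coordinate, according to $J_1$. Send $J_2$ in the other coordinates, using a code of power $p'$ with vanishing error probability. The special bit has error probability $\Phi(-\sqrt{n(P-p')})$, whose exponent is $(P-p')/2$. Let $p'\downarrow p$.

*Converse.* Use Proposition 5 with this $p$ and
$$\lambda=\frac{n(P-p)}{2(1+p)}+n^{2/3}.$$
The power constraint gives
$$\imath=nR-\frac{\|Z\|^2}2+\frac{\|Y\|^2}{2(1+p)}\le nR+\frac{n(P-p)}{2(1+p)}+O_{\mathbb P}(\sqrt n).$$
Since $\epsilon_n\to0$, Theorem 2 shows that $S\le\imath-nR+\log n$ with probability tending to one. By (b), $\mathbb P[\mathcal R]\to0$. By (d),
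$$\mathbb P[\mathsf g_1(Y-H)\ne J_1]\ge\tfrac12-o(1).$$
Apply (a) with $s=-\sqrt\Lambda$, so that $Y^s=Y-H$. Since $\mathbb P[G<-1]<1/5$, for large $n$ we get
$$\delta_n\ge\mathbb E\big[e^{\sqrt\Lambda\,G-\Lambda/2};\ \mathsf g_1(Y-H)\ne J_1\big]\ge\tfrac14e^{-\sqrt\Lambda-\Lambda/2}.$$
Finally, $\Lambda/2=n(P-p)/2+o(n)$. ∎
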